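\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Not}[Th]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[CR pluriharmonic isometric immersions in $\bR^4$]{A short proof of the classification\\ of CR pluriharmonic isometric immersions\\ in Euclidean four-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altomani and Lawn showed that a sphere and a cylinder are, locally, the only isometric CR pluriharmonic immersions of three-dimensional strongly pseudoconvex pseudohermitian CR manifolds in $\bR^4$. We give a short, self-contained proof. We first show that such an immersion is a CR map for a constant orthogonal complex structure on $\bR^4$, and then read off the classification from the structure equations of an $\mathrm{SU}(2)$-valued frame.
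\end{abstract}

\maketitle

\section*{Introduction}
By the formula of Weierstra\ss, a minimal surface in $\bR^n$ is locally the real part of a holomorphic curve in $\bC^n$ with isotropic tangent lines. Pluriminimal immersions of complex manifolds have a similar description \cite{APS}. A classical criterion singles out the minimal surfaces that are themselves holomorphic for an orthogonal complex structure: all the tangent lines must lie in one isotropic subspace (see \cite[\S2]{ST} for a recent account).

Altomani and Lawn \cite{AL} developed an odd-dimensional version of this theory. They considered immersions $f$ of a three-dimensional strongly pseudoconvex CR manifold that are isometric for a Webster metric and CR pluriharmonic, that is, locally real parts of CR maps. Their classification theorem \cite[Theorem~5.1]{AL} says that in $\bR^4$ only a sphere and a cylinder occur.

Their proof, the only one we know of, studies the image of $\Delta_{GL}f$, where $\Delta_{GL}$ is the Laplacian of the Garfield--Lee complex. It then separates three cases according to the pseudohermitian torsion. One case is excluded by means of an auxiliary CR structure and Segre's classification of isoparametric hypersurfaces \cite{S}. Their later paper \cite{AL2} treats a different condition, the existence of an associated family.

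The purpose of this note is to prove the classification directly from the definitions. The main point is that in $\bR^4$ the CR analogue of the classical criterion is always satisfied, so that $f$ is a CR map into $\bC^2$. In \cite{AL} this emerges at the end, case by case. Proving it first makes the differential complexes, the auxiliary structure and Segre's theorem unnecessary.

After this reduction, $f$ parametrizes a contact hypersurface in the sense of Okumura \cite{O}, who classified these hypersurfaces in $\bC^m$ for $m\geq3$. In the same dimensions, Monti and Morbidelli \cite{MM} characterized spheres and cylinders among Levi umbilical hypersurfaces. In $\bC^2$ there are further contact hypersurfaces if the Levi curvature is allowed to vary, as Berndt and Suh \cite{BS} observed. We use none of these results.

Section 1 fixes the notation. In section 2 we show that, if $f$ is the real part of a CR map $F$, the derivatives of $F$ span a constant isotropic plane. The isotropy relations appear, in other notation, in \cite[\S\S3--4]{AL}. What we add is the constancy of the plane, which follows by the symmetry argument familiar from the uniqueness of the Levi-Civita connection.

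In section 3 we state the classification, with two necessary corrections to its wording, and prove it by Cartan's method of moving frames. One step, the constancy of the principal curvature in the Reeb direction, follows a standard pattern in the theory of Hopf hypersurfaces (compare \cite{Ma}). The alternative between sphere and cylinder then comes from differentiating a single $2$-form.

\section{Pseudohermitian manifolds of dimension three}
All objects are smooth, and $M$ is a connected manifold of dimension three.

\begin{Def}
A \emph{strongly pseudoconvex pseudohermitian CR structure} on $M$ consists of a complex line bundle $T^{1,0}M\subset T^\bC M$ and a real $1$-form $\theta$ annihilating it, such that $-\ii\,\di\theta(Z,\bar Z)>0$ for all nonzero $Z\in T^{1,0}M$. Its \emph{Reeb field} $T$ is determined by $\theta(T)=1$ and $\di\theta(T,\cdot)=0$.
\end{Def}

We fix such a structure on $M$.

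\begin{Not}
We write $Z$ for a local section of $T^{1,0}M$ normalized by $\di\theta(Z,\bar Z)=\ii/2$, and $(\zeta,\bar\zeta,\theta)$ for the coframe dual to $(Z,\bar Z,T)$. The form $\zeta$ is unique up to multiplication by a function of modulus one. In this coframe $\di\theta$ and the \emph{Webster metric} $g_\theta$ are
\begin{equation}\label{eq:webster}
\di\theta=\tfrac{\ii}{2}\,\zeta\wedge\bar\zeta,\qquad g_\theta=|\zeta|^2+\theta^2.
\end{equation}
This is the metric of \cite[\S2]{AL}, where the frame is built from $\sqrt2\,Z$. The opposite sign convention for the Levi form replaces $\theta$ by $-\theta$ and gives the same metric.
\end{Not}

\begin{Def}
A map $F\colon M\to\bC^n$ is \emph{CR} if $\bar ZF=0$. A map $f\colon M\to\bR^n$ is \emph{CR pluriharmonic} if locally $f=F+\bar F$ for a CR map $F$.
\end{Def}

\begin{Lem}\label{lem:const}
A CR function $u$ that is real, or has constant modulus, is locally constant.
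\end{Lem}
\begin{proof}
The conjugate $\bar u$ equals $u$ or a constant multiple of $1/u$, so it is CR too. Thus $u$ is annihilated by $Z$ and $\bar Z$, and hence by $[Z,\bar Z]$. These three fields span $T^\bC M$, since $\theta([Z,\bar Z])=-\di\theta(Z,\bar Z)\neq0$.
\end{proof}

\section{CR pluriharmonic immersions and complex structures}

\begin{Not}
Let $\langle v,w\rangle=\sum v_jw_j$ be the complex \emph{bilinear} product on $\bC^4$, and let $\perp$ refer to this product. A complex subspace $P$ is \emph{isotropic} if $P\subset P^\perp$.
\end{Not}

By \eqref{eq:webster}, an isometric immersion $f$ satisfies $\langle Zf,Zf\rangle=0$. This conformality condition is all that we need in the present section.

\begin{Prop}\label{prop:CR}
Let $f\colon M\to\bR^4$ be a CR pluriharmonic immersion with $\langle Zf,Zf\rangle=0$. Then there is a real linear isometry $\phi\colon\bC^2\to\bR^4$ such that $\phi^{-1}\circ f$ is a CR map.
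\end{Prop}
\begin{proof}
Write locally $f=F+\bar F$ with $\bar ZF=0$, so that $ZF=Zf$. Two choices of $F$ differ by a purely imaginary CR map, which is locally constant by Lemma~\ref{lem:const}. Hence the subspace
\[
P_x=\di F(T_x^\bC M)\subset\bC^4
\]
is well defined for every $x\in M$.

We claim that $P=P^\perp$ at each point. Put $S=[\bar Z,Z]$. Then $P$ is spanned by $ZF$ and $SF$, and $\bar ZF=0$ gives
\[
\bar ZZF=SF,\qquad \bar ZSF=[\bar Z,S]F\in P.
\]
Applying $\bar Z$ to $\langle ZF,ZF\rangle=0$ we find $\langle ZF,SF\rangle=0$, so $ZF\in P^\perp$. Applying $\bar Z$ once more we find
\[
\langle SF,SF\rangle=-\langle ZF,\bar ZSF\rangle=0.
\]
Thus $P$ is isotropic. Since $P+\bar P$ contains the three-dimensional space $\di f(T^\bC M)$, we have $\dim_\bC P=2$, and the claim follows.

Next we show that $P$ is constant. For vector fields $U,V,W$ set
\[
\beta(U,V,W)=\langle UVF,WF\rangle.
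\]
This is symmetric in $U,V$ because $\langle[U,V]F,WF\rangle=0$, and skew in $V,W$ because $U\langle VF,WF\rangle=0$. A cyclic permutation of the arguments therefore changes the sign of $\beta$, and three of them give $\beta=0$. Hence $UVF\in P^\perp=P$. Every derivative of the nonzero bivector $ZF\wedge SF$ is then a multiple of that bivector. So $P$ is locally constant, and therefore constant.

Finally, take a basis $e_1,e_2$ of $P$ that is orthonormal for the hermitian product, and define
\[
\phi(z,w)=v+\bar v,\qquad\text{where } v=(ze_1+we_2)/\sqrt2.
\]
As $\langle v,v\rangle=0$, we have $|v+\bar v|^2=2\langle v,\bar v\rangle=|z|^2+|w|^2$, so $\phi$ is an isometry. Locally $F=(F_1e_1+F_2e_2)/\sqrt2+\mathrm{const}$ with CR functions $F_1,F_2$. Thus $\phi^{-1}\circ f=(F_1,F_2)+\mathrm{const}$ is CR.
\end{proof}

\section{The classification}

\begin{Th}[Altomani--Lawn]\label{th:main}
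Let $f\colon M\to\bR^4$ be an isometric CR pluriharmonic immersion of a connected three-dimensional strongly pseudoconvex pseudohermitian CR manifold. Then $f=\phi\circ\psi$, where $\phi\colon\bC^2\to\bR^4$ is an isometry and $\psi$ is an isometric local CR diffeomorphism from $M$ onto an open subset of one of the following hypersurfaces:
\begin{itemize}
\item[1.] the cylinder $\{(z,w)\in\bC^2\mid(\Re z)^2+(\Re w)^2=1\}$;
\item[2.] the sphere $\{(z,w)\in\bC^2\mid|z|^2+|w|^2=4\}$.
\end{itemize}
If $f$ is injective, $\psi$ is a CR diffeomorphism onto that open subset.
\end{Th}

\begin{Rem}
This corrects the wording of \cite[Theorem~5.1]{AL} in two places. First, the sphere is written there as $|z|^2+|w|^2=2$, although the proof given there also arrives at radius $2$. Second, the word ``local'' is omitted there. It is needed because $f$ may fail to be injective, see Remark~\ref{rem:models}.
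\end{Rem}

We also recover the global statement \cite[Corollary~5.3]{AL}.

\begin{Cor}
Suppose in addition that $g_\theta$ is complete. If $M$ is compact, $\psi$ is a CR diffeomorphism onto the sphere. Otherwise $\psi$ is a covering map onto the cylinder.
\end{Cor}
\begin{proof}
A local isometry from a complete Riemannian manifold to a connected one is a covering map. The sphere is compact and simply connected, while the cylinder is not compact.
\end{proof}

We now prove Theorem~\ref{th:main}. By Proposition~\ref{prop:CR}, $f=\phi\circ\psi$ with $\psi\colon M\to\bC^2$ an isometric CR immersion. We may compose $\psi$ with translations and unitary maps, since these can be absorbed in $\phi$.

\medskip
\noindent\emph{The structure equations.}
As $\bar Z\psi=0$, we can write
\[
\di\psi=E\,\zeta+\ii N\,\theta
\]
with $\bC^2$-valued functions $E$ and $N$. By \eqref{eq:webster}, $|aE+\ii tN|^2=|a|^2+t^2$ for all $a\in\bC$ and $t\in\bR$, so $(N,E)$ is a unitary basis. There is exactly one choice of $\zeta$ for which $\det(N,E)=1$. With this choice $\zeta$ is defined on all of $M$, and $(N,E)$ is a map $M\to\mathrm{SU}(2)$. Therefore
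\begin{equation}\label{eq:frame}
\di N=\ii N\,\tau+E\,\sigma,\qquad \di E=-N\,\bar\sigma-\ii E\,\tau
\end{equation}
for a real $1$-form $\tau$ and a complex $1$-form $\sigma$. The components along $N$ and $E$ of $\di^2\psi=0$ and of $\di^2N=0$ are
\begin{align}
\ii\,\di\theta&=\bar\sigma\wedge\zeta+\tau\wedge\theta,\label{eq:dtheta}\\
\di\zeta&=\ii\,\tau\wedge\zeta-\ii\,\sigma\wedge\theta,\label{eq:dzeta}\\
\di\tau&=\ii\,\sigma\wedge\bar\sigma,\label{eq:dtau}\\
\di\sigma&=2\ii\,\tau\wedge\sigma.\label{eq:dsigma}
\end{align}

By \eqref{eq:webster}, equation \eqref{eq:dtheta} reads $(\frac12\bar\zeta-\bar\sigma)\wedge\zeta=\tau\wedge\theta$. Wedging with $\zeta$ gives $\tau(\bar Z)=0$, and then $\tau(Z)=0$ because $\tau$ is real. So both sides vanish, and
\begin{equation}\label{eq:forms}
\tau=\alpha\,\theta,\qquad\sigma=\tfrac12\zeta+\kappa\,\bar\zeta
\end{equation}
for a real function $\alpha$ and a complex function $\kappa$.

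\medskip
\noindent\emph{The functions $\alpha$ and $\kappa$.}
Equation \eqref{eq:dtau} now becomes
\[
\di\alpha\wedge\theta+\alpha\,\di\theta=\big(\tfrac12-2|\kappa|^2\big)\,\di\theta.
\]
Evaluating it on $(Z,\bar Z)$ and on $(\bar Z,T)$ we obtain
\begin{equation}\label{eq:alpha}
\alpha=\tfrac12-2|\kappa|^2,\qquad \bar Z\alpha=0.
\end{equation}
By Lemma~\ref{lem:const}, $\alpha$ is constant, and hence so is $|\kappa|$.

Since $\tau=\alpha\theta$, equations \eqref{eq:dzeta} and \eqref{eq:dsigma} show that $\di\zeta$, $\di\bar\zeta$ and $\di\sigma$ vanish on $(Z,\bar Z)$. Evaluating $\di\sigma=\frac12\di\zeta+\kappa\,\di\bar\zeta+\di\kappa\wedge\bar\zeta$ on this pair gives $Z\kappa=0$. Thus $\bar\kappa$ is a CR function of constant modulus, and $\kappa$ is constant by Lemma~\ref{lem:const}.

It follows that the form $\sigma\wedge\zeta=2\ii\kappa\,\di\theta$ is closed. Computing its differential from \eqref{eq:dzeta} and \eqref{eq:dsigma}, we get
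\[
0=\di(\sigma\wedge\zeta)=3\ii\,\tau\wedge\sigma\wedge\zeta=-6\alpha\kappa\;\theta\wedge\di\theta.
\]
Hence $\kappa=0$ or $\alpha=0$.

\medskip
\noindent\emph{The case $\kappa=0$.}
Here $\alpha=\frac12$ by \eqref{eq:alpha}, so \eqref{eq:frame} and \eqref{eq:forms} give $\di N=\frac12\di\psi$. After a translation $\psi=2N$, and $\psi(M)$ lies in the sphere.

\medskip
\noindent\emph{The case $\alpha=0$.}
By \eqref{eq:alpha}, $\kappa=\lambda^2/2$ for a constant $\lambda$ of modulus one. Put $E'=\lambda E$ and write $\bar\lambda\zeta=\xi+\ii\eta$ with real forms $\xi,\eta$. Then $\tau=0$ and $\sigma=\lambda\xi$, so
\[
\di N=E'\xi,\qquad \di E'=-N\xi,\qquad \di\psi=E'\xi+\ii\,(E'\eta+N\theta).
\]
The first two equations show that the real plane spanned by $N$ and $E'$ is constant. As $(N,E')$ is a unitary basis, a unitary map takes this plane to $\bR^2\subset\bC^2$. We may thus assume that $N$ and $E'$ are real, and then $\di(\Re\psi)=E'\xi=\di N$. After a translation $\Re\psi=N$, and $\psi(M)$ lies in the cylinder.

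\medskip
In both cases $\psi$ is an isometric CR immersion between three-dimensional CR manifolds. It is therefore a local CR diffeomorphism with open image, and it is injective whenever $f$ is. This proves Theorem~\ref{th:main}.\qed

\begin{Rem}\label{rem:models}
Both cases occur. It suffices to exhibit a coframe with $\di\theta=\frac\ii2\zeta\wedge\bar\zeta$ and a unitary frame $(N,E)$ with $\di\psi=E\zeta+\ii N\theta$. Then $\psi$ is isometric and CR, and its real components are CR pluriharmonic.

For the inclusion $\psi$ of the sphere, take $N=\psi/2$ and $E=(-\bar N_2,\bar N_1)$. Define $\tau,\sigma$ by \eqref{eq:frame}, and put $\theta=2\tau$ and $\zeta=2\sigma$. The required formula for $\di\theta$ is \eqref{eq:dtau}.

For the cylinder, use coordinates $(s,y)\in\bR\times\bR^2$ and take
\begin{gather*}
N=(\cos s,\sin s),\qquad E=(-\sin s,\cos s),\qquad \psi=N+\ii y,\\
\theta=N\cdot\di y,\qquad \zeta=\di s+\ii\,E\cdot\di y.
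\end{gather*}
These data descend to the cylinder. On $\bR\times\bR^2$ itself they give an isometric CR pluriharmonic immersion that is not injective.
\end{Rem}

\end{document}
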